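\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\YY}{\mathcal{Y}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title{The L\"uroth semigroup of a general complete intersection curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the degrees of all rational functions on a general complete intersection curve in $\PP^n$, for every $n\geq 3$ and all but finitely many multidegrees. The main step is an inequality of Clifford type: on a general, sufficiently ample curve on a surface, a divisor in the base locus of a pencil of degree $k$ without fixed curves has degree at most twice the number of conditions it imposes in degree $k$. The proof combines Gorenstein duality for zero-schemes with a count of parameters.
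\end{abstract}

\maketitle

\section{Introduction}

The degrees of the nonconstant rational functions on a smooth complex projective curve $C$ form a semigroup $\Lambda(C)$, the \emph{L\"uroth semigroup} of Heinzer and Moh \cite{HM}. Its least element is the gonality of $C$, and the positive integers outside it are called gaps. To find $\Lambda(C)$ is the one-dimensional case of the problem of finding the degrees of all rational coverings of projective space by a given variety \cite[Problem 4.6]{BDELU}. For a smooth plane curve of degree $d$ the answer is due to Greco and Raciti \cite{GR} and Coppens \cite{Co}: if $N=kd-e$ with $0\leq e<d$, then $N\in\Lambda(C)$ if and only if $e\leq k^2$. Curves on a quadric, and on other Hirzebruch surfaces, are studied in \cite{PRR}, \cite{LV}.

For complete intersection curves in $\PP^n$ much less has been known. The gonality was treated in $\PP^3$ by Basili \cite{Ba} (see \cite{HS} for arithmetically Cohen--Macaulay curves), and was bounded below in $\PP^n$ by Lazarsfeld \cite[Exercise 4.12]{La}. Hotchkiss, Lau and Ullery \cite{HLU} showed, under mild restrictions on the multidegree, that a function of degree less than $d=\deg C$ is a linear projection, and that the general curve has gonality $d-2n+2$. For degrees above $d$, Reider's method \cite{Re}, \cite{SV} gives the necessary condition $e\leq \sigma k^2$, where $\sigma$ is the degree of a suitable surface containing $C$. To our knowledge the semigroup itself had not been determined. We show that in general there are many more gaps than this condition predicts, and we find all of them.

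Fix $n\geq3$ and a type $(a_1,\dots,a_{n-1})$ with $2\leq a_1\leq\dots\leq a_{n-1}$. Put
$$b=a_{n-1},\qquad \sigma=a_1\cdots a_{n-2},\qquad d=\sigma b .$$
Let $h$ be the Hilbert function of a complete intersection surface of type $(a_1,\dots,a_{n-2})$, and set
\begin{equation}\label{ek}
e_k=\min\{\sigma k^2,\ 2h(k)-4\}.
\end{equation}

\begin{thm}[Theorem \ref{ci}]\label{intro1}
Let $C\subset\PP^n$ be a general complete intersection curve whose type is not $(2,b)$, $(3,b)$ or $(2,2,b)$, and assume $b\geq 2^{2n-1}n!$. A positive integer $N=kd-e$, with $0\leq e<d$, is the degree of a rational function on $C$ if and only if $e\leq e_k$.
\end{thm}

The three excluded families obey a different rule, which is given in Theorem \ref{exc}. Thus in each $\PP^n$ the problem is solved for all but finitely many types; in $\PP^3$ it is solved as soon as $b\geq192$. For the remaining types we have only partial results.

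The number $2h(k)-4$ is the dimension of the Grassmannian of pencils of degree $k$ on the surface, and one expects each base point on $C$ to cost one parameter. There are two difficulties in making this count. The base points might fail to impose independent conditions on the equation of $C$, and a multiple base point contributes more to $e$ than the number of conditions it imposes on $C$. In section 3 we overcome both by proving a stronger statement by induction.

\begin{thm}[Theorem \ref{cliff}]
Let $H$ be a very ample divisor on a smooth projective surface, let $b\geq2k+2$, and let $C\in|bH|$ be general. If a divisor $Z$ on $C$ lies on two curves of $|kH|$ without common components, then $Z$ imposes at least $\frac12\deg Z$ conditions on $|kH|$.
\end{thm}

The two tools used in the induction are prepared in section 2. One is the duality behind the Cayley--Bacharach property of Gorenstein zero-schemes \cite{DGO}, \cite{GKR}, \cite{HSS}. The other is a form of the familiar fact that differentiating a family of curves with a moving multiple point lowers the multiplicity by at most one, as in \cite{EL}, \cite{Xu}.

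In section 4 we construct pencils with every permitted number of base points. In section 5 we deduce a theorem of Brill--Noether type for general curves on any surface with Picard group $\Z H$. Here $\sigma=H^2$, $d=\sigma b$ and $h(k)=h^0(kH)$.

\begin{thm}[Theorem \ref{bn}]
Suppose $\Pic S=\Z H$ with $H$ very ample, and let $C\in|bH|$ be general. The base point free pencils on $C$ of degree $N<\sigma\lfloor b^2/4\rfloor$ fall into disjoint nonempty families, one for each $k$ with $1\leq k\leq b/2-1$ and $0\leq kd-N\leq e_k$. The $k$-th family has pure dimension $2h(k)-4-(kd-N)$.
\end{thm}

Section 6 contains the results on complete intersections, and an application to points of given degree over number fields.

\section{Zero-dimensional subschemes of a surface}

Notation: we work over $\C$. Throughout the paper $S$ is a smooth irreducible projective surface, $H$ is a very ample divisor on $S$, and $\sigma=H^2$. We write $R_j=H^0(S,\OO_S(jH))$ and $h(j)=\dim R_j$, and we define $e_k$ by (\ref{ek}). A curve in $|bH|$ has degree $d=\sigma b$. The word ``general'' refers to a dense Zariski open set.

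For a finite subscheme $Z\subset S$ we let $h_Z(j)$ be the rank of $R_j\to H^0(\OO_Z(jH))$. We say that $Z$ imposes independent conditions in degree $j$ if $h_Z(j)=\deg Z$; the same is then true of every subscheme of $Z$.

The next proposition rests on the standard inequality for the Hilbert function of a Cayley--Bacharach scheme \cite{DGO}, \cite{GKR}. We use minimality to obtain the duality in the same way as in the proof of \cite[Proposition 4.1]{HSS}.

\begin{prop}\label{indep}
Let $Z\subset S$ be a finite subscheme and let $k\geq1$. Suppose that $\deg Z'\leq2h_{Z'}(k)$ for every proper subscheme $Z'$ of $Z$. Then $Z$ imposes independent conditions in every degree $t\geq2k+2$.
\end{prop}

\begin{proof}
Suppose not, and let $X\subseteq Z$ be minimal with $h_X(t)<\deg X$. Trivialize $\OO_X(H)$ by a section in $R_1$ that vanishes at no point of $X$. Let $A=H^0(\OO_X)$ and let $A_j\subseteq A$ be the image of $R_j$. Then $1\in A_j\subseteq A_{j+1}$ and $A_iA_j\subseteq A_{i+j}$. Since $H$ is very ample, $A_1$ generates the algebra $A$. Hence $A_j=A_{j+1}$ implies $A_j=A$. As $A_t\neq A$ and $t-k\geq k+2$, we get
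$$\dim A_{t-k}\geq\dim A_k+2.$$

Choose a nonzero linear form $\lambda$ on $A$ that vanishes on $A_t$. The kernel of the bilinear form $(u,v)\mapsto\lambda(uv)$ is an ideal $J$. The form $\lambda$ descends to $A/J$ and kills the image of $A_t$, so the subscheme defined by $J$ also fails to impose independent conditions in degree $t$. By minimality $J=0$. Thus the bilinear form is nondegenerate, and $X$ is Gorenstein. The subspaces $A_k$ and $A_{t-k}$ are orthogonal, whence
$$\deg X\geq\dim A_k+\dim A_{t-k}\geq2h_X(k)+2.$$
A subscheme $Z'\subset X$ of degree $\deg X-1$ is now a proper subscheme of $Z$ with $\deg Z'>2h_{Z'}(k)$, a contradiction.
\end{proof}

To deal with multiple base points we need some local notation. Let $C$ be a smooth curve on $S$ and $p\in C$. Choose analytic coordinates $x,y$ centered at $p$ with $C=\{y=0\}$. For $j\geq1$, the divisor $jp$ on $C$ is the subscheme of $S$ with ideal $(x^j,y)$. For a germ $f=\sum c_{\alpha\beta}x^\alpha y^\beta$ put
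$$v_j(f)=\min\{\alpha+j\beta\ :\ c_{\alpha\beta}\neq0\}.$$
This depends only on $(C,p)$ and is unchanged when $f$ is multiplied by a unit, so it makes sense for sections of line bundles. For a set of sections, $v_j$ denotes the minimum of the values on its elements. By convention $v_0=0$.

\begin{lemma}\label{finite}
Let $f,g\in R_k$ have finitely many common zeros. As $C$, $p$ and $j\geq 1$ range over all choices with $v_j(f,g)>v_{j-1}(f,g)$, only finitely many subschemes $jp\subset S$ occur.
\end{lemma}

\begin{proof}
Let $p_1=p,p_2,\dots$ be the successive infinitely near points of $C$ over $p$, so that $p_j$ lies on the surface obtained by blowing up $p_1,\dots,p_{j-1}$. At $p_j$ we have coordinates $x$ and $y_1=y/x^{j-1}$, and
$$x^\alpha y^\beta=x^{\alpha+(j-1)\beta}y_1^\beta .$$
The greatest common divisor of the pullbacks of $f$ and $g$ at $p_j$ is therefore $x^{v_{j-1}(f,g)}$. After it is removed, the smaller of their multiplicities at $p_j$ is $v_j(f,g)-v_{j-1}(f,g)$. So the hypothesis says that the rational map $(f:g)$ is not defined at $p_j$. A pencil has only finitely many base points, infinitely near ones included. Finally $p_j$ determines $jp$, because two smooth curves through $p_1,\dots,p_j$ meet at $p$ with multiplicity at least $j$.
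\end{proof}

\begin{lemma}\label{deriv}
Let $1\leq j\leq\mu$. Let $(C_t,p_t,f_t)$ be a holomorphic family over a disc, with $C_t\subset S$ a smooth curve, $p_t\in C_t$ and $f_t\in R_k$. Suppose $v_j(f_t)\geq\mu$ with respect to $(C_t,p_t)$ for every $t$. Then the restriction to $C_0$ of $\dot f=\frac{d}{dt}f_t|_{t=0}$ vanishes at $p_0$ to order at least $\mu-j$.
\end{lemma}

\begin{proof}
Choose coordinates $x_t,y_t$ for $(C_t,p_t)$ depending holomorphically on $t$. Near $p_0$ we can write
$$f_t=\alpha_tx_t^{\mu}+\beta_tx_t^{\mu-j}y_t+\gamma_ty_t^2$$
with coefficients holomorphic in all the variables. Differentiating at $t=0$ and then setting $y_0=0$, we find
$$\dot f|_{C_0}=\dot\alpha\,x_0^\mu+\mu\,\alpha_0\,x_0^{\mu-1}\dot x+\beta_0\,x_0^{\mu-j}\dot y,$$
which is divisible by $x_0^{\mu-j}$.
\end{proof}

\section{Base divisors on a general curve}

\begin{defn}
A finite subscheme of $S$ is \emph{$k$-admissible} if it is contained in two curves of $|kH|$ without common components.
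\end{defn}

A $k$-admissible scheme has degree at most $\sigma k^2$, and all its subschemes are $k$-admissible. We identify effective divisors of degree $e$ on a smooth curve $C$ with points of the symmetric product $C^{(e)}$.

\begin{thm}\label{cliff}
Let $k\geq1$ and $b\geq2k+2$, and let $C\in|bH|$ be general. For all $e,\rho\geq0$, the set of $k$-admissible divisors $Z\in C^{(e)}$ with $h_Z(k)=\rho$ is either empty or of dimension at most $2\rho-e$. In particular, every $k$-admissible divisor $Z$ on $C$ satisfies
\begin{equation}\label{clifford}
\deg Z\leq2h_Z(k).
\end{equation}
\end{thm}

\begin{proof}
Only finitely many values of $e$ and $\rho$ occur. We use induction on $e$, the case $e=0$ being trivial. Let $e\geq1$, and let $U\subset|bH|$ be a dense open set of smooth curves on which the theorem holds in all degrees less than $e$. By Proposition \ref{indep}, \emph{every $k$-admissible divisor of degree $e$ on a curve of $U$ imposes independent conditions in degree $b$.}

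Let $Z=\mu_1p_1+\dots+\mu_sp_s$ be such a divisor on $C\in U$, with distinct points $p_i$ and all $\mu_i\geq1$. Let $W\subset R_k$ be the space of sections vanishing on $Z$. For each $i$, let $j_i$ be the least $j\geq1$ such that $v_j(W)\geq\mu_i$ at $p_i$. Locally $W$ lies in the ideal $(x^{\mu_i},y)$, so $j_i\leq\mu_i$. We split $Z$ as
$$Z=Y+Z',\qquad Y=\sum j_ip_i,\qquad Z'=\sum(\mu_i-j_i)p_i ,$$
and put $\rho'=h_{Z'}(k)$. Since $\deg Z'<e$, the induction hypothesis gives
\begin{equation}\label{ind}
\deg Z'\leq2\rho'.
\end{equation}

Fix $\rho$ and $\mu_1,\dots,\mu_s$. The tuples $(C,p_1,\dots,p_s)$ with $C\in U$, for which $Z$ is $k$-admissible and $h_Z(k)=\rho$, form a locally closed subset of $U\times S^s$. The spaces $W$ form a vector bundle of rank $h(k)-\rho$ over it, and the functions $j_i$ and $\rho'$ are constructible. We may thus divide this set into finitely many smooth irreducible locally closed subvarieties $T$, on each of which the $j_i$ and $\rho'$ are constant. It is enough to prove that
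\begin{equation}\label{goal}
\dim T\leq\dim U+2\rho-e
\end{equation}
for each $T$, for then the general fibre of $T\to U$ is empty or has dimension at most $2\rho-e$.

Let $\YY\subset\prod_i\Hilb^{j_i}(S)$ be the image of $T$ under the map that sends a tuple to $(j_1p_1,\dots,j_sp_s)$. A fibre of $T\to\YY$ injects into the linear system of curves of $|bH|$ containing a given $Y$. Since $Y\subseteq Z$ imposes independent conditions in degree $b$, we obtain
\begin{equation}\label{first}
\dim T\leq\dim\YY+\dim U-\deg Y.
\end{equation}

To bound $\dim\YY$ we count pairs of sections in two ways. Let $\widetilde T$ be the set of triples $(\tau,f,g)$ such that $\tau\in T$, the sections $f,g\in W_\tau$ have finitely many common zeros, and $v_{j_i-1}(f,g)<\mu_i$ at each $p_i$. This is an open subset of a vector bundle over $T$, so it is smooth and irreducible. It meets every fibre $W_\tau\times W_\tau$, because $Z$ is $k$-admissible and the $j_i$ are minimal. Let $Q$ be the image of $\widetilde T$ in $R_k\times R_k$.

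The image of $\widetilde T$ in $\YY\times R_k\times R_k$ maps onto $\YY$, with all fibres of dimension at least $2(h(k)-\rho)$. Its projection to $Q$ has finite fibres by Lemma \ref{finite}, since at each $p_i$ we have $v_{j_i}(f,g)\geq\mu_i>v_{j_i-1}(f,g)$. Therefore
\begin{equation}\label{second}
\dim Q\geq\dim\YY+2(h(k)-\rho).
\end{equation}

On the other hand, every tangent vector to $\widetilde T$ is tangent to a holomorphic arc. By Lemma \ref{deriv}, its image $(\dot f,\dot g)\in R_k\times R_k$ is a pair of sections vanishing on $Z'$. So the differential of $\widetilde T\to R_k\times R_k$ has rank at most $2(h(k)-\rho')$ everywhere, and generic smoothness gives
\begin{equation}\label{third}
\dim Q\leq2(h(k)-\rho').
\end{equation}
From (\ref{second}), (\ref{third}) and (\ref{ind}) we get
$$\dim\YY\leq2\rho-2\rho'\leq2\rho-\deg Z'.$$
Substituting in (\ref{first}) and using $\deg Y+\deg Z'=e$, we obtain (\ref{goal}).
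\end{proof}

\begin{remark}
The induction hypothesis is used twice: through Proposition \ref{indep} to justify the count (\ref{first}), and in (\ref{ind}) to account for the multiple base points. This is why we prove (\ref{clifford}) for all admissible divisors, although our aim is only to bound the full base divisor of a pencil.
\end{remark}

\section{Pencils with a given number of base points}

Let $L$ be a divisor on $S$ and let $V=\langle f,g\rangle\subseteq H^0(L)$ be a pencil without fixed curves. Its base scheme $B$ has degree $L^2$. If $C$ is a smooth curve, we call $B\cap C$ the \emph{base divisor} of $V$ on $C$. If this divisor has degree $e$, and if $C$ is irreducible with $L\cdot H<C\cdot H$, then no member of $V$ contains $C$, and $f/g$ restricts to a nonconstant function of degree $L\cdot C-e$ on $C$.

\begin{prop}\label{exist}
Suppose that $|L|$ is base point free and maps $S$ birationally onto its image, and that $|(b-2)H-2L|$ is base point free. Let
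$$0\leq e\leq\min\{L^2,\ 2h^0(L)-4\}.$$
Then for a general $C\in|bH|$ there is a pencil in $|L|$ without fixed curves whose base divisor on $C$ has degree $e$. In particular $L\cdot C-e\in\Lambda(C)$.
\end{prop}

\begin{proof}
Put $r=h^0(L)-2\geq1$. Two general sections $f,g$ of $L$ meet transversally in a set $B$ of $L^2$ points. Any $r$ of these points impose independent conditions on $|L|$. For $r=1$ this is clear. For $r\geq2$ it is the general position theorem \cite[Chapter III, \S1]{ACGH}, applied to a general hyperplane section of the image of $S$ in $\PP^{r+1}$.

Choose $Z\subseteq B$ with $e$ points and, as in Castelnuovo's classical argument, write it as a disjoint union $Z_1\cup Z_2$ of two sets of at most $r$ points. Given $p\in B\setminus Z_i$, there is a section of $L+H$ that vanishes on $Z_i$ but not at $p$: use a section of $L$ for all but at most one of the points of $Z_i$, and a section of $H$ for the last one. A general linear combination of such sections is a section $u_i$ of $L+H$ that vanishes on $Z_i$ and at no other point of $B$. Choose sections $\ell$ of $H$ and $w$ of $(b-2)H-2L$ that vanish nowhere on $B$, and set
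$$F_\varepsilon=w\,(\ell u_2f+\ell u_1g+\varepsilon u_1u_2)\in R_b .$$
For $\varepsilon\neq0$, the points of $B$ at which $F_\varepsilon$ vanishes are exactly those of $Z$.

For $(f',g')$ near $(f,g)$, each $p\in B$ moves holomorphically to a common zero $p(f',g')$ of $f'$ and $g'$. Using local trivializations, define
$$\Phi(F,f',g')=\bigl(F(p(f',g'))\bigr)_{p\in Z}\in\C^e,\qquad F\in R_b .$$
In the direction $(\dot f,\dot g)$, the velocity $\dot p$ of $p$ satisfies $df(\dot p)=-\dot f(p)$ and $dg(\dot p)=-\dot g(p)$. So the partial differential of $\Phi$ with respect to $(f',g')$ at $(F_0,f,g)$ is
$$(\dot f,\dot g)\longmapsto\Bigl(-\bigl(w\ell\,(u_2\dot f+u_1\dot g)\bigr)(p)\Bigr)_{p\in Z}.$$
Its components are nonzero multiples of $\dot f(p)$ for $p\in Z_1$, and of $\dot g(p)$ for $p\in Z_2$. Hence it is surjective, and it remains so at $(F_\varepsilon,f,g)$ for a small $\varepsilon\neq0$.

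Now $\Phi(F_\varepsilon,f,g)=0$. By the implicit function theorem, for every $F$ near $F_\varepsilon$ there is a pair $(f',g')$ near $(f,g)$ with $\Phi(F,f',g')=0$. The base scheme of this pair is finite and reduced, and by continuity $F$ does not vanish at its other $L^2-e$ points. Thus the conclusion holds for all smooth curves in a nonempty Euclidean open subset of $|bH|$. The set of curves for which it holds is constructible, so it contains a dense Zariski open set.
\end{proof}

Given $C$, let $P_k(e)$ be the set of pencils $V\subseteq R_k$ without fixed curves whose base divisor on $C$ has degree $e$. It is locally closed in the Grassmannian $G(2,R_k)$.

\begin{corollary}\label{dim}
Let $b\geq2k+2$ and let $C\in|bH|$ be general. Then $P_k(e)$ is nonempty if and only if $0\leq e\leq e_k$, and in that case it has pure dimension $2h(k)-4-e$.
\end{corollary}

\begin{proof}
The base divisor $Z$ of a pencil in $P_k(e)$ is $k$-admissible, so $e\leq\sigma k^2$. If $h_Z(k)=\rho$, the pencils vanishing on $Z$ form a Grassmannian of dimension $2(h(k)-\rho-2)$. By Theorem \ref{cliff}, the part of $P_k(e)$ with a given value of $\rho$ is empty or has dimension at most
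$$(2\rho-e)+2(h(k)-\rho-2)=2h(k)-4-e.$$
In particular $P_k(e)$ is empty for $e>e_k$. It is nonempty for $0\leq e\leq e_k$ by Proposition \ref{exist} with $L=kH$.

The pairs $(V,Z)\in G(2,R_k)\times C^{(e)}$ such that $V$ vanishes on $Z$ are the zeros of a section of a vector bundle of rank $2e$. Every component of this locus has dimension at least $2h(k)-4-e$. An open subset of the locus maps bijectively onto $P_k(e)$, and the statement follows.
\end{proof}

\section{Curves on surfaces with cyclic Picard group}

The next lemma is essentially due to Reider \cite{Re}; see also \cite[Exercise 4.12]{La} and \cite[\S2]{SV}. We give the proof in order to have it in the form we need. It requires no hypothesis on $\Pic S$.

\begin{lemma}\label{extend}
Let $C\in|bH|$ be smooth, and let $\varphi$ be a nonconstant rational function on $C$ of degree $N<\sigma b^2/4$. Then $\varphi=(f/g)|_C$, where $f,g$ span a pencil without fixed curves in a linear system $|L|$ with $L\cdot H<\sigma b/2$.
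\end{lemma}

\begin{proof}
Write $\varphi=s_0/s_1$, where $s_0,s_1$ generate a line bundle $A$ of degree $N$ on $C$. The kernel $E$ of $(s_0,s_1):\OO_S^2\to A$ is a vector bundle of rank $2$ with $c_1(E)=-bH$ and $c_2(E)=N$, so $c_1(E)^2>4c_2(E)$. By Bogomolov's theorem \cite{Bo}, a bundle satisfying this inequality is not slope semistable with respect to $H$. Hence there is an injection $\OO_S(-L)\to E$ with $L\cdot H<\sigma b/2$.

The composite $\OO_S(-L)\to\OO_S^2$ is a nonzero pair $(g,-f)$ of sections of $L$ with $gs_0=fs_1$ on $C$. Since $L\cdot H<C\cdot H$, the common divisorial part of $f$ and $g$ does not contain $C$. We may remove it without affecting the relation or increasing $L\cdot H$. Then $f/g=\varphi$ on $C$, and $f,g$ are linearly independent because $\varphi$ is nonconstant.
\end{proof}

\begin{thm}\label{bn}
Suppose $\Pic S=\Z H$, let $C\in|bH|$ be general, and let $0<N<\sigma\lfloor b^2/4\rfloor$. Restriction to $C$, followed by removal of the base divisor, is a bijection from
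$$\coprod_{1\leq k\leq b/2-1}P_k(kd-N)$$
to the set of base point free pencils of degree $N$ on $C$. The $k$-th term is nonempty if and only if $0\leq kd-N\leq e_k$, and then has pure dimension $2h(k)-4-(kd-N)$.
\end{thm}

\begin{proof}
By Lemma \ref{extend}, every base point free pencil of degree $N$ comes from some $P_k(kd-N)$ with $1\leq k<b/2$. As $kd-N\leq\sigma k^2$, we have $N\geq\sigma k(b-k)$. This excludes $k=(b-1)/2$, so $k\leq b/2-1$, and the map is surjective.

Suppose that pencils $\langle f,g\rangle\subseteq R_k$ and $\langle f',g'\rangle\subseteq R_{k'}$ have the same image. We may choose the bases so that $fg'-f'g$ vanishes on $C$. Since $k+k'<b$, it vanishes on $S$. As neither pencil has a fixed curve, $k=k'$ and the pencils coincide. The last sentence of the theorem is Corollary \ref{dim}.
\end{proof}

\begin{thm}\label{rankone}
Suppose $\Pic S=\Z H$, let $b\geq8$, and let $C\in|bH|$ be general. Write a positive integer $N$ as $kd-e$ with $0\leq e<d$. Then the equivalence
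\begin{equation}\label{crit}
N\in\Lambda(C)\ \Longleftrightarrow\ e\leq e_k
\end{equation}
holds
\begin{enumerate}
\item[(a)] whenever $N<\sigma\lfloor b^2/4\rfloor$;
\item[(b)] for every $N$, provided $e_{k_0}\geq d-1$, where $k_0=\lfloor b/4\rfloor+1$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $k_0\leq b/2-1$. So for $k\leq k_0$, Corollary \ref{dim} shows that $e\leq e_k$ implies $N\in\Lambda(C)$.

(a) Here $k\leq k_0$, and it remains to prove the converse. Let $D\in|H|$ be smooth. For $2\leq j\leq b/2-1$ we have
$$2h(j)-2h(j-1)\leq2h^0(\OO_D(jH))\leq2(\sigma j+1)\leq d,$$
and also $\sigma j^2-\sigma(j-1)^2\leq d$. Hence $e_j-e_{j-1}\leq d$ in this range. If $N\in\Lambda(C)$, Theorem \ref{bn} gives $j\leq b/2-1$ with $0\leq jd-N\leq e_j$. Then $j\geq k$, and
$$e=(jd-N)-(j-k)d\leq e_j-(j-k)d\leq e_k .$$

(b) If $e=0$, both sides of (\ref{crit}) are true. If $e>0$ and $k<k_0$, then $N<\sigma b\lfloor b/4\rfloor\leq\sigma\lfloor b^2/4\rfloor$ and (a) applies. If $k\geq k_0$, both sides are again true. Indeed $e_k\geq e_{k_0}\geq d-1$, while the semigroup $\Lambda(C)$ contains $d$ and the $d$ consecutive integers $(k_0-1)d+1,\dots,k_0d$.
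\end{proof}

\section{General complete intersection curves in $\PP^n$}

We now take $n\geq3$ and $2\leq a_1\leq\dots\leq a_{n-1}=b$. We let $S\subset\PP^n$ be a smooth complete intersection of type $(a_1,\dots,a_{n-2})$, with hyperplane class $H$, so that
\begin{equation}\label{series}
\sum_{k\geq0}h(k)z^k=\frac{(1-z^{a_1})\cdots(1-z^{a_{n-2}})}{(1-z)^{n+1}} .
\end{equation}

In a family of smooth curves of genus $g\geq1$, the condition $N\in\Lambda(C)$ is constructible, and it always holds for $N\geq2g$. So $\Lambda(C)$ is constant on a dense open set in the space of equations of type $(a_1,\dots,a_{n-1})$. This constant value can be computed by choosing first a very general $S$, and then a general $C\in|bH|$.

\begin{thm}\label{ci}
Let $C\subset\PP^n$ be a general complete intersection curve whose type is not $(2,b)$, $(3,b)$ or $(2,2,b)$. If $b\geq2^{2n-1}n!$, then the equivalence \emph{(\ref{crit})} holds for every positive integer $N$. For any $b\geq8$, it holds for $N<\sigma\lfloor b^2/4\rfloor$.
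\end{thm}

\begin{proof}
The Noether--Lefschetz theorem \cite{De1} says that a very general complete intersection surface has $\Pic S=\Z H$ unless its type is $(2)$, $(3)$ or $(2,2)$. By Theorem \ref{rankone} it is therefore enough to show that $e_k\geq d$ when $k=\lfloor b/4\rfloor+1$ and $2b\geq4^nn!$.

First, $\sigma k^2>\sigma b^2/16\geq d$. Next, let $\psi(t)=\binom{t+2}{2}$ for $t\geq0$ and $\psi(t)=0$ for $t<0$. By (\ref{series}), $h(k)/\sigma$ is the average of $\psi(k-i_1-\dots-i_{n-2})$ over all integers $0\leq i_j<a_j$. Since $\psi$ is nondecreasing, the average does not increase when each $a_j$ is replaced by $b$. As $b/4<k<b$, this gives
$$\frac{h(k)}{\sigma}\geq\frac1{b^{n-2}}\binom{k+n}{n}\geq\frac{(b+4)^n}{4^n\,n!\,b^{n-2}}\geq\frac{b+4}{2}.$$
Thus $2h(k)-4\geq\sigma(b+4)-4\geq d$.
\end{proof}

In the three remaining families, $S$ is a quadric or a del Pezzo surface, of degree $\sigma=2,3$ or $4$. For an integer $m$ put $q(m)=(m^2-c)/\sigma$, where $c$ depends on the residue of $m$ modulo $\sigma$ as follows.
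$$
\begin{array}{c|cccc}
m \bmod \sigma&0&1&2&3\\ \hline
\sigma=2&0&1&&\\
\sigma=3&0&4&4&\\
\sigma=4&0&5&4&5
\end{array}
$$
We include the quadric only for completeness; compare \cite{PRR}, \cite{LV}.

\begin{thm}\label{exc}
Let $C$ be a general complete intersection curve of type $(2,b)$, $(3,b)$ or $(2,2,b)$, with $b\geq192$. A positive integer $N=mb-e$, with $0\leq e<b$, belongs to $\Lambda(C)$ if and only if $e\leq q(m)$.
\end{thm}

\begin{proof}
We claim that every divisor $L$ on $S$ satisfies $L^2\leq q(L\cdot H)$. On the quadric this is immediate. On the other two surfaces, the number $(L\cdot H)^2-\sigma L^2$ is unchanged if $L$ is replaced by $\pm L+tH$, so we may assume $0\leq L\cdot H\leq\sigma/2$. The claim then follows from the Hodge index theorem and the congruence $L^2\equiv L\cdot H\pmod 2$, which holds because $K_S=-H$.

Put $m_0=\lfloor b/4\rfloor$, and note that $q(m)\geq b$ for $m\geq m_0$. To prove that the condition is necessary we may thus assume $m\leq m_0$, so that $N<\sigma b^2/4$. If $N\in\Lambda(C)$, Lemma \ref{extend} and the claim give $j=L\cdot H<\sigma b/2$ with $0\leq jb-N\leq q(j)$. Then $j\geq m$, and if $j>m$ we have
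$$q(j)-q(m)\leq\frac{(j-m)(j+m+5)}{\sigma}\leq(j-m)b.$$
In either case $e=(jb-N)-(j-m)b\leq q(m)$.

For the converse it is enough to treat $m\leq m_0+\sigma$. Indeed the values $m_0<m\leq m_0+\sigma$ then give $d$ consecutive elements of $\Lambda(C)$, and $d\in\Lambda(C)$. Write $m=t\sigma+r$ with $0\leq r<\sigma$. Let $D$ be zero, a line, a smooth conic or a twisted cubic on $S$, according as $r=0,1,2$ or $3$, and put $L=tH+D$. Then $L\cdot H=m$, and adjunction gives $L^2=q(m)$.

If $t=0$ and $L^2=-1$, there is nothing to prove. If $t=0$ and $L^2=0$, then $|L|$ is a base point free pencil, which gives $N=mb$. In all other cases $|L|$ defines a birational morphism. For $t=0$ it is the net of twisted cubics on the quartic surface. For $t\geq1$ the divisor $L$ is nef, hence base point free on these surfaces, and $L-H$ is effective. Furthermore $D$ is cut out by quadrics, so the system
$$|(b-2)H-2L|=|(b-2t-6)H+2(2H-D)|$$
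is base point free. Finally, Riemann--Roch gives $2h^0(L)-4\geq L^2-K_S\cdot L-2\geq L^2$. Proposition \ref{exist} now shows that $mb-e\in\Lambda(C)$ for $0\leq e\leq q(m)$.
\end{proof}

\begin{corollary}
In the situation of Theorem \ref{intro1}, let $\kappa$ be the largest $k$ with $e_k\leq d-2$. The gaps of $\Lambda(C)$ are the integers in the $\kappa$ intervals
$$[\,(k-1)d+1,\ kd-e_k-1\,],\qquad 1\leq k\leq\kappa .$$
For type $(b,\dots,b)$, with $n$ fixed and $b\to\infty$, the largest gap is asymptotic to $(n!/2)^{1/n}\,d^{1+1/n}$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{ci}, since $e_k$ is nondecreasing. For equal degrees we have $h(k)=\binom{k+n}{n}$ for $k<b$, and $\sigma k^2\geq d$ for $k\geq\sqrt b$. The number $(n!\,d/2)^{1/n}$ has order $b^{(n-1)/n}$, which lies between these two bounds. Hence $\kappa\sim(n!\,d/2)^{1/n}$.
\end{proof}

\begin{example}
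A general curve of type $(200,200)$ in $\PP^3$ has $d=40000$ and
$$e_1=4,\quad e_2=16,\quad e_3=36,\quad e_4=66,\quad\dots,\quad e_{47}=39196,\quad e_{48}=41646 .$$
So there are $47$ intervals of gaps, and the largest gap is $1840803$. The condition $e\leq\sigma k^2$ detects only parts of the first $14$ intervals.
\end{example}

We end with an arithmetic application. For the smallest degree in which a complete intersection curve has infinitely many points, see \cite{SV}.

\begin{corollary}
Let $C\subset\PP^n$ be a complete intersection curve over a number field $K$, with $b\geq2^{2n-1}n!$. Suppose that $C_{\C}$ is general in the sense of Theorem \ref{ci} or \ref{exc}, and has simple Jacobian. Then $C$ has infinitely many closed points of degree $N$ over some finite extension of $K$ if and only if $N$ satisfies the numerical condition of that theorem.
\end{corollary}

\begin{proof}
If $N\in\Lambda(C_{\C})$, there is a morphism of degree $N$ to $\PP^1$ defined over a finite extension of $K$. By Hilbert's irreducibility theorem, infinitely many of its fibres are closed points of degree $N$.

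For the converse we use the following consequence of Faltings' theorem \cite[Theorem 4.4.3]{VV}. If a curve over a number field has infinitely many points of degree $N$, then either it has a morphism of degree $N$ to $\PP^1$, or the locus $W_N$ of effective classes in $\Pic^N$ contains a translate of a nonzero abelian subvariety. In the second case $N\geq g$, because the Jacobian is simple. Now $2g-2\geq d(b-2)$, so $g>bd/4$, and by Theorems \ref{ci} and \ref{exc} all integers greater than $bd/4$ lie in $\Lambda(C_\C)$.
\end{proof}

\begin{remark}
Such curves exist for every type with $b\geq2^{2n-1}n!$. The monodromy of a Lefschetz pencil in $|bH|$ is Zariski dense in the symplectic group \cite[5.10]{De2}, so the geometric generic Jacobian has endomorphism ring $\Z$. By Masser's specialization theorem \cite{Ma}, the same holds at a Zariski dense set of algebraic points of the space of equations.
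\end{remark}

\section{Conclusion}

On a general complete intersection curve with $b$ large, lying on a surface with cyclic Picard group, there are just two obstructions to a function of degree $kd-e$: B\'ezout's theorem on the surface, and the number of parameters of a pencil. Two questions are left open.

The first concerns the finitely many types in each $\PP^n$ that are not covered by Theorems \ref{rankone}(b) and \ref{exc}. For these, our methods stop at degree about $bd/4$, where both Lemma \ref{extend} and the hypothesis $b\geq2k+2$ of Theorem \ref{cliff} cease to apply. Does (\ref{crit}) hold for every $N$ on a general curve of type $(a,b)$ in $\PP^3$, whenever $4\leq a\leq b$?

The second concerns the varieties $P_k(e)$, of which we have found only the dimension. Are they irreducible when this dimension is positive?

\end{document}
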